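\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\Delta}
\newcommand{\OO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title[The diameter of extremal mappings]
{The diameter of extremal mappings near strongly pseudoconvex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euclidean diameter of an extremal mapping through two points near a $\mathcal C^2$-smooth strongly pseudoconvex boundary point of an arbitrary domain in $\C^d$ is determined up to an error of optimal order. If the second derivatives of a defining function are Dini continuous, this gives an asymptotic formula for the diameter and the best constant in an inequality of Kosi\'nski and Nikolov. For every non-Dini modulus of continuity that inequality fails, already in a strongly convex domain.
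\end{abstract}

\maketitle

\section{Introduction}

Huang \cite{H2,H3} showed that an extremal mapping which stays close to a strongly pseudoconvex boundary point is almost complex tangential. Kosi\'nski and Nikolov \cite[Theorem 3]{KN} found a two-point form of this fact. Let $D$ be a bounded pseudoconvex domain whose boundary is $\mathcal C^\infty$-smooth or whose closure has a Stein neighborhood basis. Then near a $\mathcal C^{2,\alpha}$-smooth strongly pseudoconvex point
\begin{equation}\label{kn}
|(z-w)_N|\le C|z-w|\diam\vp
\end{equation}
for any extremal mapping $\vp$ through $z$ and $w$. Here $X_N$ is the complex normal component of $X$. The strongest result of this kind known to us is due to Kosi\'nski, Nikolov and \"Okten \cite[Theorem 5]{KNO}: complex geodesics of a strongly pseudoconvex domain with $\mathcal C^{2,\alpha}$-smooth boundary satisfy
\begin{equation}\label{kno}
\diam\vp\sim\frac{|(z-w)_N|}{|z-w|}+|z-w|+\delta_D(z)^{1/2},
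\end{equation}
where $\delta_D$ is the distance to $\bd D$.

These results rest on scaling and on Lempert's H\"older estimates for the derivatives of geodesics, so they need $\alpha>0$. The bounds for the Kobayashi distance derived from them have since been extended to $\mathcal C^2$-smooth points by Nikolov and Thomas \cite{NT}, by other means. One could therefore expect \eqref{kn} and \eqref{kno} to hold in the $\mathcal C^2$ case too.

We show that they do not, and that the exact threshold is the Dini condition on the second derivatives. Under this condition we sharpen \eqref{kno} to an asymptotic equality and find the best constant in \eqref{kn}. Without it we find the optimal order of the loss. Nothing is assumed about the domain away from the given point: it need not be bounded or pseudoconvex.

\section{Definitions and main results}

Let $D$ be a domain in $\C^d$, $d\ge2$, let $\D$ be the unit disc and $\TT=\bd\D$. We treat pairs of points and tangent vectors together. A \emph{triple} $\x=(z,u,t)$ consists of a point $z\in D$, a unit vector $u$ and a number $t\ge0$ with $w:=z+tu\in D$. A mapping $\vp\in\OO(\D,D)$ with $\vp(0)=z$ is \emph{extremal} for $\x$ if

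-- $t>0$ and $\vp(\alpha)=w$ with the smallest possible $\alpha\in(0,1)$, or

-- $t=0$ and $\vp'(0)=\lambda u$ with the largest possible $\lambda>0$.

\noindent These are the extremal mappings for the Lempert function and for the Kobayashi metric. They include those of \cite{KN} and, after reparametrization, all complex geodesics. We write $\diam\vp$ for the diameter of $\vp(\D)$.

A \emph{modulus} is a continuous concave increasing function $\omega$ on $[0,\infty)$ vanishing only at $0$. Thus $\omega(Ms)\le M\omega(s)$ for $M\ge1$, and $s\lesssim\omega(s)$ for bounded $s$.\footnote{We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with $C$ independent of the points and mappings under consideration, and $f\sim g$ if $f\lesssim g\lesssim f$.} It is \emph{Dini} if $\int_0^1\omega(s)\,ds/s<\infty$. A point $p\in\bd D$ is \emph{$\mathcal C^{2,\omega}$-smooth} if $D$ has a defining function $r$ near $p$ whose second derivatives have modulus of continuity $O(\omega)$. Every $\mathcal C^2$-smooth point is $\mathcal C^{2,\omega}$-smooth for some $\omega$.

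Let $p$ be such a point and let it be strongly pseudoconvex. We choose $r$ strictly plurisubharmonic and put
$$L_z(X,Y)=\sum r_{j\bar k}(z)X_j\ov Y_k,\quad L_z(X)=L_z(X,X),\quad Q_z(X)=\sum r_{jk}(z)X_jX_k,$$
$$P_z(w)=\bd r(z)(w-z)+\tfrac12Q_z(w-z).$$
For $z$ near $p$ let $\pi(z)$ be the closest point of $\bd D$, and let $X_N$ be the projection of $X$ on the complex normal at $\pi(z)$. To a triple near $p$ we attach the numbers
$$\rho=t+\delta_D(z)^{1/2},\qquad\Theta=|u_N|+\rho,\qquad J=J(\rho,\Theta)=\int_0^\Theta\frac{\omega(s)}{s+\rho}\,ds,$$
$$R=\left(\frac{|r(z)|}{L_z(u)}+\frac{|\bd r(z)u+\frac t2Q_z(u)|^2}{L_z(u)^2}\right)^{1/2}.$$
So $\Theta$ is the right-hand side of \eqref{kno}. We shall see that $R\sim\Theta$. For the unit ball and $r=|z|^2-1$, the extremal mapping is a round disc of radius exactly $R$.

\begin{thm}\label{main}
Let $p$ be a $\mathcal C^{2,\omega}$-smooth strongly pseudoconvex boundary point of an arbitrary domain $D$. There exist a neighborhood $U$ of $p$ and $C>0$ such that
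\begin{equation}\label{est}
\left|\log\frac{\min\{\diam\vp,1\}}{2R}\right|\le C\int_0^\Theta\frac{\omega(s)}{s+\rho}\,ds
\end{equation}
for any triple with $z,w\in D\cap U$ and any mapping $\vp$ extremal for it.
\end{thm}

In particular, at any $\mathcal C^2$-smooth strongly pseudoconvex point \eqref{kno} holds up to a factor $C_\gamma(\Theta/\rho)^\gamma$, for every $\gamma>0$. In the Dini case there is no loss.

\begin{cor}\label{dini}
Assume in addition that $\omega$ is Dini. Then:

(a) $\min\{\diam\vp,1\}\sim\Theta$; in particular, \eqref{kn} holds.

(b) $\diam\vp=2R\big(1+O\big(\int_0^\Theta\omega(s)\,ds/s\big)\big)$ if $\Theta$ is small enough.

(c) Let $\kappa$ be the largest normal curvature of $\bd D$ at $p$ in a complex tangent direction. Then
$$\lim_{\sigma\to0}\ \sup\frac{|(z-w)_N|}{|z-w|\diam\vp}=\frac\kappa2,$$
where the supremum is over all $z\ne w$ and all $\vp$ extremal for $z,w$ with $|\vp-p|<\sigma$ on $\D$.
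\end{cor}

The Dini condition cannot be weakened, and the order of the right-hand side of \eqref{est} is attained.

\begin{thm}\label{sharp}
Let $d\ge2$ and let $\omega$ be any modulus which is not Dini. There exist a bounded strongly convex domain $D\subset\C^d$ with $\mathcal C^{2,\omega}$-smooth boundary, a point $p\in\bd D$, complex geodesics $\vp_n\to p$ (uniformly) and points $z_n\ne w_n$ in $\vp_n(\D)$ such that:

(a) $|(z_n-w_n)_N|/|z_n-w_n|\to1$ along even $n$;

(b) $\Theta_n/\diam\vp_n\to0$ along odd $n$;

(c) $|\log(\diam\vp_n/2R_n)|\gtrsim J_n$ for all large $n$.

\noindent Here $\Theta_n,R_n,J_n$ correspond to the pair $z_n,w_n$.
\end{thm}

So \eqref{kn} and both inequalities in \eqref{kno} fail in the $\mathcal C^2$ case. By (a), arbitrarily small geodesics can even contain asymptotically normal chords.

\section{Extremal mappings and complex geodesics}\label{cg}

We say that a triple lies \emph{on} a mapping $\vp$ if $z=\vp(a)$ for some $a\in\D$, and either $t>0$ and $w=\vp(b)$ for some $b\in\D$, or $t=0$ and $u\in\C\vp'(a)$. In the latter case we put $b=a$.

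Let $G=\{r<0\}$ be a bounded strongly convex domain with $\mathcal C^2$-smooth boundary. We use the following results, of which the first three belong to Lempert's theory (see \cite{L1,L2} and \cite[Chapter 11]{JP}).
\smallskip

(L1) Each triple $\x$ has exactly one extremal mapping $\vp_\x$, and it is a complex geodesic. Any complex geodesic is a reparametrization of $\vp_\x$ for each triple $\x$ on it.
\smallskip

(L2) $\vp_\x$ is $\frac12$-H\"older on $\ov\D$ and $\vp_\x(\TT)\subset\bd G$. The H\"older norm is bounded in terms of $\diam G$, a lower bound for $\delta_G(z)$, and bounds for the normal curvatures of $\bd G$ (\cite[Proposition 13]{L1}; the $\mathcal C^2$ case follows by approximation). By uniqueness and the Arzel\`a--Ascoli theorem, $\vp_\x\in\mathcal C(\ov\D)$ depends continuously on $\x$ and on $r\in\mathcal C^2$.
\smallskip

(L3) If $\bd G$ is $\mathcal C^\infty$-smooth, any complex geodesic $\vp$ is smooth on $\ov\D$ and has a \emph{dual mapping} $h$, holomorphic on $\D$ and smooth on $\ov\D$, with
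\begin{equation}\label{dual}
h(\z)=\z\mu(\z)\,\bd r(\vp(\z)),\quad\mu(\z)>0,\quad\z\in\TT.
\end{equation}
Conversely, let $\bd G$ be $\mathcal C^2$-smooth, let $\vp:\D\to G$ and $h$ be holomorphic and continuous on $\ov\D$, and let $\vp(\TT)\subset\bd G$ and \eqref{dual} hold. By convexity and the argument principle, for $y\in G$ the equation $h(\z)\cdot(y-\vp(\z))=0$ has one root $F(y)\in\D$. The function $F$ is a holomorphic left inverse of $\vp$, so $\vp$ is a complex geodesic.
\smallskip

(H) (Huang \cite[Theorem 1]{H1}) If $\bd G$ is $\mathcal C^\infty$-smooth and $u$ is complex tangent to $\bd G$ at $q$, then $\diam\vp_{(z,u,0)}\to0$ as $z\to q$.
\smallskip

Let now $D$ and $p$ be as in Theorem \ref{main}. By Narasimhan's lemma there are local holomorphic coordinates $y$ centered at $p$ in which $D$ has a $\mathcal C^{2,\omega}$ defining function $2\re y_1+O(|y|^2)$ with positive definite real Hessian on a ball $\ov B_{s_0}$. Here and below $B_s=\{|y|<s\}$. Add to this function a smooth convex function which vanishes on $B_{s_0/2}$ and is large near $\bd B_{s_0}$. We obtain a strongly convex domain $G\Subset B_{s_0}$ with $\mathcal C^{2,\omega}$-smooth boundary such that
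\begin{equation}\label{model}
G\subset D,\qquad G\cap B_{s_0/2}=D\cap B_{s_0/2},\qquad\re y_1\le-c_0|y|^2\ \text{ on }G
\end{equation}
for some $c_0>0$. Mollifying the defining function gives $\mathcal C^\infty$-smooth strongly convex domains $G_n$ which tend to $G$ in $\mathcal C^2$, with uniform $\mathcal C^{2,\omega}$ bounds. We always take $n$ large, and no constant will depend on $n$.

The following estimate replaces the scaling used in \cite{KN,KNO}.

\begin{prop}\label{key}
There are $\sigma_0,A>0$ such that any complex geodesic $\vp$ of $G$ or $G_n$ with $\vp(\ov\D)\subset B_{\sigma_0}$ satisfies, after a reparametrization,
\begin{equation}\label{S}
(1-|\z|)|\vp''(\z)|\le A\,\omega\big(\eps\sqrt{1-|\z|}\big)\,|\vp'(\z)|,\quad\z\in\D,\quad\eps:=|\vp'(0)|.
\end{equation}
If $\vp$ is a geodesic of $G$ and $\vp(\ov\D)\subset B_\sigma$, $\sigma\le\sigma_0$, then in this parametrization $\vp$ has a left inverse $F\in\OO(G,\D)$ with
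\begin{equation}\label{F}
|F(y)|(|y_1|-\sigma)\le A\sigma,\quad y\in G.
\end{equation}
\end{prop}

Inequality \eqref{S} alone determines the shape of a disc attached to the boundary. The next statement holds in any coordinates.

\begin{prop}\label{shape}
For any $A>0$ there is $\sigma>0$ with the following property. Let $\vp\in\OO(\D,D)\cap\mathcal C(\ov\D)$ be nonconstant, let $\vp(\TT)\subset\bd D$, $|\vp-p|<\sigma$, and let \eqref{S} hold. Put
$$\eta=\omega(\eps),\qquad\ell=L_{\vp(0)}(\vp'(0)),\qquad I(\z)=2A\int_{\eps\sqrt{1-|\z|}}^\eps\frac{\omega(s)}s\,ds.$$
Then for $\z,a,b\in\D$:

(a) $|\vp'(\z)-\vp'(0)|\le\eps(e^{I(\z)}-1)$ and $\diam\vp=2\eps(1+O(\eta))$;

(b) $-r(\vp(a))=\ell(1-|a|^2)(1+O(\eta))$;

(c) $P_{\vp(a)}(\vp(b))=\ell(b-a)(\bar a+O(\eta))$;

(d) $|\log(\diam\vp/2R)|\lesssim J$ for any triple on $\vp$.

\noindent The number $\sigma$ and the constants depend only on $A$, $\omega$, the $\mathcal C^{2,\omega}$ bounds of $r$, and positive lower bounds for $|\bd r|$ and $L$ near $p$. In particular, the statement applies uniformly to the domains $G_n$.
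\end{prop}

The last two propositions extend the tangential localization of extremal mappings (\cite[Theorem 1]{H1}, \cite[Proposition 2.5]{BFW}) to $\mathcal C^2$-smooth points of arbitrary domains.

\begin{prop}\label{small}
There are $C_1,C_2,\theta_0>0$ such that if $\x$ is a triple in $G$ near $0$ and $\Xi(\x):=\Theta e^{C_1J}<\theta_0$, then $\diam\vp_\x\le C_2\Xi(\x)$.
\end{prop}

\begin{prop}\label{loc}
There is $\sigma_1>0$ such that if $\vp$ is a complex geodesic of $G$ with $\vp(\ov\D)\subset B_{\sigma_1}$, then any triple on $\vp$ has exactly one extremal mapping in $D$, and this mapping is a reparametrization of $\vp$.
\end{prop}

\section{Proofs of Propositions \ref{key}, \ref{shape}, \ref{small} and \ref{loc}}

We begin with two elementary observations. First, near $p$,
\begin{equation}\label{RT}
\Theta\sim|\bd r(z)u|+\rho\sim R.
\end{equation}
The first relation holds since $\bd r(z)=\bd r(\pi(z))+O(\delta_D(z))$. As $|r|\sim\delta_D$, the second one reduces to $t\lesssim R$. Taylor's formula gives
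$$0>r(w)=r(z)+2\re P_z(w)+t^2(L_z(u)+o(1)).$$
Hence $t^2\lesssim R^2+tR$, as required. By \eqref{RT}, a local holomorphic change of coordinates changes $\rho$ and $\Theta$ only by bounded factors.

Second, directly from the definition of $J$,
\begin{equation}\label{J}
J(\rho/M,M\Theta)\le J(\rho,\Theta)+2\omega(M\Theta)\log M,\quad M\ge1,
\end{equation}
and $\omega(\Theta)\lesssim J(\rho,\Theta)$ whenever $\rho\lesssim\Theta$.
\medskip

\noindent{\it Proof of Proposition \ref{key}.} We use the lift of a geodesic to the totally real manifold of complex tangent hyperplanes, as in \cite{W,L1}. We then freeze coefficients in a M\"obius invariant $L^2$ norm, the Garsia norm from the theory of BMO.

Let first $\vp$ be a geodesic of $G_n$, and write $r$ for the defining function of $G_n$. Take $\sigma_0$ so small that $\re r_1>1/2$ on $B_{\sigma_0}$, where $r_j=\bd r/\bd y_j$. By \eqref{dual}, $h_1$ has winding number one on $\TT$, so it has a single simple zero in $\D$. Reparametrize $\vp$ so that this zero is $0$. (For an automorphism $m$ of $\D$, the mapping $(h\circ m)/m'$ is dual to $\vp\circ m$.) Put
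$$W=(r_2,\dots,r_d)/r_1,\qquad f=(h_2,\dots,h_d)/h_1.$$
Then $\z f$ is holomorphic on $\D$, and $f=W\circ\vp$ on $\TT$.

Consider $\Phi=(r,W):B_{\sigma_0}\to\C^d$. At $0$ the matrix $\bar\bd\Phi$ is close to a block triangular matrix with diagonal blocks $1$ and $(r_{j\bar k}(0))_{j,k\ge2}$. After shrinking $\sigma_0$, it therefore has a bounded inverse on $B_{\sigma_0}$. Differentiating $\Phi\circ\vp=(0,f)$ along $\TT$ gives
$$\bar\bd\Phi(\vp)\,\ov{\vp'}=\z^2\,\bd\Phi(\vp)\,\vp'-(0,\z^2f').$$
In other words,
$$\ov{\vp'}=E(\vp)k\ \text{ on }\TT,\qquad k:=\z^2(\vp',f'),$$
where $E$ is a matrix function with modulus of continuity $O(\omega)$. The mapping $k$ is holomorphic on $\D$ and smooth on $\ov\D$. Also $|k|\lesssim|\vp'|$ on $\TT$, because $W$ is Lipschitz.

Fix $a\in\D$, and let $\|\cdot\|_a$ be the $L^2$ norm on $\TT$ with respect to the harmonic measure at $a$. In this space $\ov{\vp'-\vp'(a)}$ is orthogonal to all bounded holomorphic mappings, in particular to $\ov{\vp'(a)}-E(\vp(a))k$. Therefore
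\begin{align*}
\|\vp'-\vp'(a)\|_a&\le\|\ov{\vp'}-E(\vp(a))k\|_a=\|(E(\vp)-E(\vp(a)))k\|_a\\
&\lesssim\omega(2\sigma_0)\|\vp'-\vp'(a)\|_a+|\vp'(a)|\,\big\|\omega(|\vp-\vp(a)|)\big\|_a.
\end{align*}
For small $\sigma_0$ the first term on the right can be absorbed. Put $\beta(a)=\|\vp-\vp(a)\|_a$. Since $\omega(s)\le\omega(\beta)(1+s/\beta)$, the last norm is at most $2\omega(\beta(a))$. Hence
\begin{equation}\label{garsia}
(1-|a|^2)|\vp''(a)|\le\|\vp'-\vp'(a)\|_a\lesssim\omega(\beta(a))|\vp'(a)|.
\end{equation}

As $\beta\le2\sigma_0$, we may assume that $(1-|a|)|\vp''(a)|\le|\vp'(a)|/4$. Then $|\vp'(a)|\le\eps(1-|a|)^{-1/4}$. By the Hardy--Littlewood lemma, $\vp$ is $\frac34$-H\"older with constant $O(\eps)$. So $\diam\vp\lesssim\eps$ and
$$\beta(a)^2\lesssim\eps^2\int_\TT|\xi-a|^{3/2}\frac{1-|a|^2}{|\xi-a|^2}\,|d\xi|\lesssim\eps^2(1-|a|).$$
Now \eqref{garsia} gives \eqref{S}.

Let next $\vp$ be a geodesic of $G$ with $\vp(\ov\D)\subset B_\sigma$. By (L1) and (L2), it is the uniform limit of geodesics $\vp_n$ of $G_n$. Let $\vp_n\circ m_n$ be parametrized as above. Then
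$$\diam\vp_n\lesssim|(\vp_n\circ m_n)'(0)|\le C(\vp)(1-|m_n(0)|)^{1/2}$$
by (L2). Hence a subsequence of $(m_n)$ tends to an automorphism of $\D$, and \eqref{S} passes to the limit.

For large $n$ we have $|W|\lesssim\sigma$ on $B_\sigma$, so $|\z f|\lesssim\sigma$ on $\ov\D$ by the maximum principle. For $\psi=\vp_n\circ m_n$, the equation in (L3) divided by $h_1/\z$ reads
$$\z(y_1-\psi_1(\z))+\sum_{j\ge2}\z f_j(\z)(y_j-\psi_j(\z))=0.$$
Thus the left inverse of $\psi$ satisfies \eqref{F}. Montel's theorem completes the proof.\qed
\medskip

\noindent{\it Proof of Proposition \ref{shape}.} Note that $\eps>0$ by \eqref{S}, that $\eps\le\sigma$, and that $\ell\sim\eps^2$. We may assume that $\eta$ is as small as we wish.

(a) Gronwall's lemma along radii gives the first inequality, as well as $|\log(|\vp'(\z)|/\eps)|\le I(\z)$. We have $I(\z)\le-A\eta\log(1-|\z|)$, and $s^\theta-1\le\theta s$ for $s\ge1\ge\theta>0$. Hence, by the Hardy--Littlewood lemma again,
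\begin{equation}\label{hol}
\begin{gathered}
|\vp'(\z)-\vp'(0)|\lesssim\eps\eta(1-|\z|)^{-1/8},\\
|\vp(\z)-\vp(a)-(\z-a)\vp'(0)|\lesssim\eps\eta|\z-a|^{7/8}.
\end{gathered}
\end{equation}
This gives the formula for $\diam\vp$.

(b) The function $v=r\circ\vp+\ell(1-|\z|^2)$ vanishes on $\TT$. By \eqref{hol}, its Laplacian is
$$4(L_{\vp}(\vp')-\ell)=O\big(\eps^2\eta(1-|\z|)^{-1/4}\big),$$
which has norm $O(\eps^2\eta)$ in $L^3(\D)$. The gradient of the Green function of $\D$ is $O(1/|\z-\xi|)$, so it is bounded in $L^{3/2}(\D)$. Hence $|\nabla v|\lesssim\eps^2\eta$. This proves (b), and also
\begin{equation}\label{nor}
\bd r(\vp(\z))\vp'(\z)=\ell(\bar\z+O(\eta)).
\end{equation}

(c) Put $z=\vp(a)$ and $\tau=\max\{|b-a|,1-|a|\}$. Join $a$ to $b$ by the path
$$\z(s)=\big(1-s(1-s)|b-a|\big)\big(a+s(b-a)\big),\quad0\le s\le1.$$
It satisfies $|\z'(s)|\le2|b-a|$ and $1-|\z(s)|\ge s(1-s)\tau$. Taylor's formula for $\bd r$, together with \eqref{hol} and \eqref{nor}, gives
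\begin{align*}
(P_z\circ\vp)'(\z)&=\bd r(\vp(\z))\vp'(\z)-L_z(\vp'(\z),\vp(\z)-z)+O(\eta|\vp(\z)-z||\vp'(\z)|)\\
&=\ell\bar\z-\ell(\bar\z-\bar a)+O\big(\ell\eta(1+|\z-a|^{7/8}(1-|\z|)^{-1/8})\big).
\end{align*}
On the path this is $\ell\bar a+O(\ell\eta(s(1-s))^{-1/8})$. Integration gives (c).

(d) Let $V=(\vp(b)-\vp(a))/(b-a)$, or $V=\vp'(a)$ if $b=a$. Put $c=\z(1/2)$, so that $1-|c|\ge\tau/4$. By \eqref{S} and Gronwall's lemma along the path,
$$|\vp'(\z(s))-\vp'(c)|\le\big((s(1-s))^{-2A\eta}-1\big)|\vp'(c)|\lesssim\eta(s(1-s))^{-1/4}|\vp'(c)|.$$
Hence $|V-\vp'(c)|\lesssim\eta|\vp'(c)|$. Writing $I=I(c)+\eta$, we get
\begin{equation}\label{V}
|V|=\eps e^{O(I)},\qquad L_z(V)=\ell e^{O(I)}.
\end{equation}
For small $I$, the second relation follows from $|V-\vp'(0)|\lesssim\eps I$. Otherwise it follows from the first one, since $L_z(V)\sim|V|^2$.

The vector $u$ is a unimodular multiple of $V/|V|$, and $t=|b-a||V|$. So (c), or \eqref{nor} if $t=0$, shows that
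$$|\bd r(z)u+\tfrac t2Q_z(u)|=\ell\,|\bar a+O(\eta)|/|V|.$$
Together with (b) and \eqref{V}, this gives
$$R^2=\eps^2e^{O(I)}\big(1-|a|^2+|\bar a+O(\eta)|^2\big)=\eps^2e^{O(I)}.$$
By \eqref{hol} and (b), $\rho\lesssim\eps\sqrt\tau\lesssim\eps\sqrt{1-|c|}$. Hence $I\lesssim J(\rho,\eps)$, and by (a)
$$\Lambda:=|\log(\diam\vp/2R)|\lesssim J(\rho,\eps).$$

It remains to replace $\eps$ by $\Theta$. By (a) and \eqref{RT}, $\log(\eps/\Theta)\le\Lambda+C'$ for a constant $C'$. If $\eps\le e^{2C'}\Theta$, then $J(\rho,\eps)\lesssim J(\rho,\Theta)$ by \eqref{J}. Otherwise $\log(\eps/\Theta)\le2\Lambda$, so $J(\rho,\eps)\le J(\rho,\Theta)+2\eta\Lambda$, and the last term can be absorbed.\qed
\medskip

\noindent{\it Proof of Proposition \ref{small}.} By (L2), it is enough to prove the statement for $G_n$ with constants independent of $n$. Propositions \ref{key} and \ref{shape} and \eqref{RT} provide $\sigma_2,C_1,C_3>0$ such that
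\begin{equation}\label{gap}
|z|<\sigma_2\ \text{ and }\ \diam\vp_\x\le\sigma_2\quad\Longrightarrow\quad\diam\vp_\x\le C_3\Xi(\x).
\end{equation}

Let $\x$ be near $0$ and let $\Xi(\x)$, hence also $\Theta_0=\Theta(\x)$, be small. We deform $\x$ in four steps.

1. Move $z$ inward along the normal at $\pi(z)$ until $\delta_{G_n}(z)=\Theta_0^2$, keeping $u$ and $t$. The point $w$ stays in $G_n$, since near $0$ the defining function decreases in this direction.

2. Decrease $t$ to $0$.

3. Rotate $u$ to a complex tangent vector, so that $|u_N|$ decreases.

4. Let $z$ tend to $\pi(z)$ along the normal.

\noindent Throughout, $|z|<\sigma_2$ and $\Theta\le2\Theta_0$. In the first step $\rho$ increases, so $J$ grows at most by a bounded amount, by \eqref{J}. In the other steps $\Theta\le2\rho$, so $J$ is bounded. Hence $\Xi\le C_4\Xi(\x)$ along the whole path.

Choose $\theta_0$ with $C_3C_4\theta_0<\sigma_2$. By \eqref{gap}, the diameter of the extremal mapping takes no value in $(C_3C_4\Xi(\x),\sigma_2]$ along the path. This diameter is continuous by (L2), and it tends to $0$ at the end of the path by (H). Thus $\diam\vp_\x\le C_3C_4\Xi(\x)$.\qed
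\medskip

\noindent{\it Proof of Proposition \ref{loc}.} The left inverse of $\vp$ need not extend to $D$. We replace it by a plurisubharmonic function, patched in the spirit of Sibony's localization \cite{S}.

Put $s_2=s_0/4$. Fix $s_1<s_2$ so small that $4s_1\le c_0s_2^2$ and that the convex hull of $\ov B_{s_1}$, taken in the original coordinates of $\C^d$, lies in $B_{s_2}$. We shall take $\sigma_1$ much smaller than $s_1$. Parametrize $\vp$ and choose $F$ as in Proposition \ref{key}. Consider a triple on $\vp$ with $z=\vp(a)$, and put $\delta=\delta_G(z)$.

The domain $G$ lies in a ball of fixed radius which is tangent to $\bd G$ at $\pi(z)$. Let $g$ be the pluricomplex Green function of this ball with pole at $z$. In the unit ball,
$$1-e^{2g(y)}=\frac{(1-|z|^2)(1-|y|^2)}{|1-\langle y,z\rangle|^2}\le\frac{8(1-|z|)}{|y-z|^4}.$$
So $g\ge-C_0\delta$ on $G\setminus B_{s_1}$ if $\sigma_1$ is small, where $C_0$ does not depend on $\sigma_1$. Let $v=g+(C_0\delta/s_1)\re y_1$. By \eqref{model}, $v<0$ on $G$, and
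$$v\ge-2C_0\delta\ \text{ on }G\cap\bd B_{s_1},\qquad v\le-4C_0\delta\ \text{ on }G\cap\bd B_{s_2},$$
$$v\le-c_0C_0s_1\delta\ \text{ on }G\setminus B_{s_1}.$$

Let $m_a(\z)=(\z-a)/(1-\bar a\z)$ and $f=\log|m_a\circ F|$. On $G\cap\bd B_{s_1}$ we have $|y_1|\ge c_0s_1^2$. For small $\sigma_1$, \eqref{F} gives $|F|\le1/2$ there, and so
$$f\le-(1-|a|^2)/6<-3C_0\delta\quad\text{on }G\cap\bd B_{s_1}.$$
Here we used that $\delta\lesssim\sigma_1^2(1-|a|^2)$, by Proposition \ref{shape}(b). It follows that
$$\Gamma=\begin{cases}\max\{f,v\}&\text{on }D\cap B_{s_1},\\
\max\{v,-3C_0\delta\}&\text{on }D\cap B_{s_2}\setminus B_{s_1},\\
-3C_0\delta&\text{on }D\setminus B_{s_2}\end{cases}$$
is a negative plurisubharmonic function on $D$. It has a logarithmic pole at $z$, and $\sup_{D\setminus B_{s_1}}\Gamma<0$.

Let $\psi\in\OO(\D,D)$ and $\psi(0)=z$. By the Schwarz lemma for subharmonic functions, $\Gamma\circ\psi-\log|\z|$ extends to a nonpositive subharmonic function on $\D$. If $\psi(\alpha)=\vp(b)$ with $\alpha>0$, its value at $\alpha$ is at least $\log(|m_a(b)|/\alpha)$. If $\psi'(0)=\lambda(1-|a|^2)\vp'(a)$, its value at $0$ is at least $\log|\lambda|$. Hence $\vp\circ m_a^{-1}$, composed with a rotation, is extremal in $D$.

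If $\psi$ is any extremal mapping for the same triple, this subharmonic function attains the value $0$. So $\Gamma\circ\psi=\log|\z|$, and therefore $\psi(\z)\in B_{s_1}$ when $|\z|$ is close to $1$. By the maximum principle, $\psi(\D)\subset D\cap B_{s_2}\subset G$. Thus $\psi$ is extremal in $G$, and (L1) applies.\qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{dini}}

\noindent{\it Proof of Theorem \ref{main}.} Let $\vp$ be extremal in $D$ for a triple $\x$ near $p$. Fix a sufficiently small $\sigma_3>0$.

Suppose that $\diam\vp\le\sigma_3$. By \eqref{model}, $\vp$ maps into $G$ and is extremal there, so it is a complex geodesic of $G$. After a reparametrization it satisfies \eqref{S} in the coordinates $y$. Under a local biholomorphism $\Psi$ we have
$$|(\Psi\circ\vp)'|\sim|\vp'|,\qquad|(\Psi\circ\vp)''|\lesssim|\vp''|+|\vp'|^2.$$
Moreover, by \eqref{hol},
$$(1-|\z|)|\vp'(\z)|\lesssim\eps\sqrt{1-|\z|}\lesssim\omega\big(\eps\sqrt{1-|\z|}\big).$$
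So \eqref{S} also holds in the original coordinates, with another constant $A$. Now \eqref{est} is Proposition \ref{shape}(d).

Suppose that $\diam\vp>\sigma_3$. By \eqref{RT} and \eqref{J}, the values of $\Xi=\Theta e^{C_1J}$ in the two coordinate systems are comparable. If $\Xi$ were small enough, Propositions \ref{small} and \ref{loc} would give $\diam\vp\le\sigma_3$. Hence $\Theta e^{C_1J}\gtrsim1$. This implies $J\gtrsim1$, because $J\le1$ forces $\Theta\gtrsim1$, and $J\gtrsim\omega(\Theta)$. Since $R\sim\Theta\lesssim1$, the left-hand side of \eqref{est} is at most
$$\log(1/\Theta)+O(1)\le C_1J+O(1)\lesssim J.$$
This proves the theorem.\qed
\medskip

\noindent{\it Proof of Corollary \ref{dini}.} Parts (a) and (b) follow from \eqref{est} and \eqref{RT}, since $J\le\int_0^\Theta\omega(s)\,ds/s$.

To prove (c), parametrize $\vp$ as in the first case of the preceding proof, and put $e=\vp'(0)/\eps$. As $\omega$ is Dini, Proposition \ref{shape}(a) gives $\vp'=\eps(e+o(1))$ uniformly on $\D$ as $\sigma\to0$. By \eqref{nor}, the distance from $e$ to $T_p^\C(\bd D)$ is $o(1)$. For $z=\vp(a)$ and $w=\vp(b)$, Proposition \ref{shape}(c) gives
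$$\bd r(z)(w-z)=\eps^2(b-a)\big(\bar aL_p(e)-\tfrac12(b-a)Q_p(e)+o(1)\big).$$
Also $\bd r(\pi(z))=\bd r(z)+O(\eps^2)$. Therefore
$$\frac{|(z-w)_N|}{|z-w|\diam\vp}=\frac{|\bar aL_p(e)-\frac12(b-a)Q_p(e)|}{2|\bd r(p)|}+o(1).$$
The supremum of the numerator over $a,b\in\D$ is $L_p(e)+|Q_p(e)|$: take $b=-a$ with $a^2Q_p(e)\ge0$ and let $|a|\to1$. The normal curvature in a unit tangent direction $e$ is $(L_p(e)+\re Q_p(e))/|\bd r(p)|$. So $\kappa$ is the maximum of $(L_p(e)+|Q_p(e)|)/|\bd r(p)|$ over unit vectors $e\in T_p^\C(\bd D)$. This gives the upper bound.

Let $e_0$ realize this maximum, and let $z\to p$ along the normal. By Propositions \ref{small} and \ref{loc}, the triples $(z,e_0,0)$ have extremal mappings which shrink to $p$ and are extremal for all triples on them. For these mappings $e=e_0+o(1)$ up to a unimodular factor. This gives the lower bound.\qed

\section{Proof of Theorem \ref{sharp}}

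The construction is suggested by the correspondence between attached discs and Hele-Shaw domains \cite{RW}, and by Blank's discovery \cite{B} that the Dini condition is the threshold for regularity of the free boundary in the obstacle problem. We use no result of these papers.

Replacing $\omega(s)$ by a smooth average of $\omega(\lambda s)$ over $\lambda\in[1,2]$, we may assume that $\omega$ is smooth on $(0,\infty)$ and $|\omega^{(j)}(s)|\lesssim\omega(s)/s^j$. Let $\chi$ be a smooth even function with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Let $c>0$ be a small constant. No constant below depends on $\eps\in(0,1)$, and those in Step 1 do not depend on $c$.
\smallskip

\noindent{\it Step 1: a planar domain.} Fix $\eps$ and a sign, and put
$$\gamma(\theta)=\pm c\chi(\theta)\int_0^{|\theta|}\omega(\eps s)\,ds,\quad|\theta|\le\pi,$$
$$\Omega=\{0\}\cup\{e^{x+i\theta}:x<\gamma(\theta)\}.$$
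This is a starlike domain with $\mathcal C^1$-smooth boundary, symmetric about the real axis, and $1\in\bd\Omega$. Let $\tilde\gamma(x,\theta)=\gamma(\theta)\chi(x/\theta)$, with $\tilde\gamma(x,0)=0$. Let $f(x)=e^{2x}-1-2x$ and
$$K(e^{x+i\theta})=f(x-\tilde\gamma(x,\theta))-f(x),\qquad K(0)=0.$$
The function $K$ is supported in $\{|x|\le|\theta|\le1\}$ and is smooth except at the point $1$. With $s=|x|+|\theta|$ we have $|\nabla^j\tilde\gamma|\lesssim c\,\omega(\eps s)s^{1-j}$ for $j\le3$. Since $K=-\tilde\gamma\int_0^1f'(x-\lambda\tilde\gamma)\,d\lambda$ and $f'(0)=0$, it follows that
$$|\nabla^jK|\lesssim c\,\omega(\eps s)s^{2-j},\quad j\le3.$$
Hence $K\in\mathcal C^2(\C)$ and
\begin{equation}\label{K}
|\nabla^2K(\xi)-\nabla^2K(\xi')|\lesssim c\,\omega(\eps|\xi-\xi'|).
\end{equation}
Indeed, use the case $j=2$ if $|\xi-\xi'|\gtrsim s$, and the case $j=3$ and the concavity of $\omega$ otherwise.

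Put $H(\xi)=|\xi|^2+K(\xi)$. Then $H(\xi)=1+\log|\xi|^2+f(x-\tilde\gamma)$ for $\xi=e^{x+i\theta}$. For small $c$ we have $|\gamma(\theta)|\le|\theta|/2$, so $x=\tilde\gamma$ on $\bd\Omega$. As $f$ vanishes to second order at $0$,
\begin{equation}\label{H}
H=1+\log|\xi|^2\quad\text{and}\quad\bd H/\bd\xi=1/\xi\quad\text{on }\bd\Omega.
\end{equation}

\noindent{\it Step 2: its Riemann mapping.} Let $g:\D\to\Omega$ be conformal, $g(0)=0$, $g'(0)>0$. Then $g$ is real on $(-1,1)$ and $g(1)=1$. Write
$$\lambda=\z g'/g=e^q,\quad q(0)=0,\qquad g(e^{i\tau})=e^{\gamma(\theta(\tau))+i\theta(\tau)}.$$
By Lindel\"of's theorem on $\mathcal C^1$-smooth curves \cite[Theorem 3.2]{P}, $\im q$ is continuous on $\ov\D$ and
$$\im q(e^{i\tau})=-\arctan\gamma'(\theta(\tau)).$$
This is $O(c)$. So for small $c$ we have $\lambda^{\pm1}\in H^1$ and
\begin{equation}\label{lam}
(1-|\z|)^{1/4}\lesssim|\lambda(\z)|\lesssim(1-|\z|)^{-1/4}.
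\end{equation}
In particular, $g$ is $\frac34$-H\"older, uniformly in $\eps$. Thus $\theta(\tau)\le1/2$ on an interval $[0,\tau_0]$ independent of $\eps$.

The function $\theta$ is absolutely continuous, with $\theta'=\re\lambda$ and $1/\theta'\le2\re(1/\lambda)$ almost everywhere. The mean value of $1/\lambda$ on $\TT$ is $1$, so the Cauchy--Schwarz inequality gives $\tau^2\le4\pi\theta(\tau)$. Hence $\mp\im q(e^{i\tau})\gtrsim\omega(\eps\tau^2)$ on $[0,\tau_0]$. For $\z\in[1/2,1)$, the Schwarz formula reads
$$q(\z)=\frac2\pi\int_0^\pi\im q(e^{i\tau})\frac{\z\sin\tau}{|e^{i\tau}-\z|^2}\,d\tau.$$
The kernel is nonnegative, it is $\gtrsim1/\tau$ on $[1-\z,\tau_0]$, and it is bounded on $[\tau_0,\pi]$. Therefore, for some $c_1,C>0$,
\begin{equation}\label{div}
\mp\log\lambda(\z)\ge c_1\int_{\eps(1-\z)^2}^\eps\frac{\omega(s)}s\,ds-C.
\end{equation}
Since $\omega$ is not Dini, as $\z\to1$ we get $\lambda(\z)\to0$ for the upper sign and $\lambda(\z)\to\infty$ for the lower sign.
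\smallskip

\noindent{\it Step 3: the domain and its geodesics.} Let $\eps_n=2^{-n}$ and $a_n=10\eps_n$ for large $n$. Let $K_n,g_n,\lambda_n$ correspond to $\eps=\eps_n$, with the upper sign for even $n$ and the lower sign for odd $n$. Put
$$r(z)=2\re z_1+|z'|^2+\chi(2|z|)\sum_n\eps_n^2K_n\Big(\frac{z_2-a_n}{\eps_n}\Big),\quad z'=(z_2,\dots,z_d).$$
The summands are supported in the disjoint discs $|z_2-a_n|\le3\eps_n$. By \eqref{K}, the last term of $r$ has $\mathcal C^{2,\omega}$ norm $O(c)$, and its gradient vanishes at $0$. The Cayley transform
$$T(z)=\Big(\frac{1+z_1}{1-z_1},\frac{\sqrt2\,z'}{1-z_1}\Big)$$
maps $\{r<0\}$ onto a domain $D$ with defining function $(2|1-z_1|^{-2}r)\circ T^{-1}$. This function differs from $|y|^2-1$ by a compactly supported function of $\mathcal C^{2,\omega}$ norm $O(c)$. We fix $c$ so small that $D$ is strongly convex, and put $p=T(0)$.

Define
$$\psi_n=\Big(-\frac{a_n^2}2-a_n\eps_ng_n-\eps_n^2\Big(\frac12+\log\frac{g_n}\z\Big),\ a_n+\eps_ng_n,\ 0,\dots,0\Big).$$
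The functions $\log(g_n/\z)$ are uniformly bounded, so $\psi_n\to0$ uniformly and $\diam\psi_n\sim\eps_n$. We have
\begin{equation}\label{rpsi}
r\circ\psi_n=\eps_n^2\big(|g_n|^2+K_n(g_n)-1-\log|g_n/\z|^2\big).
\end{equation}
By \eqref{H}, $r\circ\psi_n=0$ on $\TT$, and there
$$\z\,\bd r(\psi_n)=(\z,\ a_n\z+\eps_n\z/g_n,\ 0,\dots,0)=:h_n.$$
The mapping $h_n$ is holomorphic on $\D$ and continuous on $\ov\D$. By the maximum principle, $\vp_n=T\circ\psi_n$ maps $\D$ into $D$, and $h_n\,T'(\psi_n)^{-1}$ is dual to it. So $\vp_n$ is a complex geodesic by (L3).
\smallskip

\noindent{\it Step 4: the points.} We drop the index $n$ and take real $\z$ close to $1$. Then $0<1-g\lesssim(1-\z)^{3/4}$, and $K$ vanishes near $g(\z)$. From \eqref{rpsi} and \eqref{lam} we obtain
\begin{gather*}
r(\psi)=\eps^2(2\log\z+O((1-g)^2)),\qquad\text{so }|r(\psi)|\sim\eps^2(1-\z),\\
\bd r(\psi)\psi'=\frac{\eps^2}\z\big(1-\lambda(1-g^2)\big)\sim\eps^2,\\
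\psi'=\frac\eps\z\big(\eps(1-\lambda-10\lambda g),\ \lambda g,\ 0,\dots,0\big),\qquad\text{so }|\psi'|\sim\eps(\lambda+\eps).
\end{gather*}
By \eqref{RT} and \eqref{lam}, the triple $(\vp(\z),\vp'(\z)/|\vp'(\z)|,0)$ has
\begin{equation}\label{final}
\rho\sim\eps\sqrt{1-\z},\qquad\Theta\sim\frac\eps{\lambda(\z)+\eps}.
\end{equation}

By Step 2 we can choose $\z_n\in(0,1)$ with $\lambda_n(\z_n)=\eps_n^2$ for even $n$ and $\lambda_n(\z_n)=\eps_n^{-2}$ for odd $n$. By \eqref{lam}, $\z_n\to1$.

For even $n$ the direction of $\psi_n'(\z_n)$ tends to $(1,0,\dots,0)$, which $T'(0)$ maps to a normal vector of $\bd D$ at $p$. In this case $\Theta_n\sim1$. For odd $n$ we have $\Theta_n\sim\eps_n^3$. In both cases $\diam\vp_n\sim\eps_n$, so
$$|\log(\diam\vp_n/2R_n)|\sim\log(1/\eps_n)$$
for large $n$. On the other hand, \eqref{final} and \eqref{div} give
$$J_n\lesssim\int_{\eps_n(1-\z_n)^2}^{\eps_n}\frac{\omega(s)}s\,ds+\log\frac1{\eps_n}\lesssim\log\frac1{\eps_n}.$$
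This proves (a), (b) and (c) for triples with $t=0$. It remains to take $z_n=\vp_n(\z_n)$ and $w_n=\vp_n(\z_n')$ with $\z_n'\ne\z_n$ close enough to $\z_n$.\qed

\begin{remark}
Fix a large odd $n$. Then $\vp_n'$ is unbounded, and by \eqref{final} $\Theta\to0$ along the radius $\z\to1$, although the geodesic is fixed. So two further results are false without the Dini condition: the tangential localization theorem \cite[Theorem 1]{H1}, and the relation $\diam\vp\sim\max|\vp'|$, conjectured in \cite{KN} and proved in \cite[Proposition 4]{KNO} for $\mathcal C^{2,\alpha}$-smooth boundaries.
\end{remark}

\begin{thebibliography}{KNO}

\bibitem[B]{B} I. Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. 50 (2001), 1077--1112.

\bibitem[BFW]{BFW} F. Bracci, J. E. Forn{\ae}ss, E. F. Wold, \emph{Comparison of invariant metrics and distances on strongly pseudoconvex domains and worm domains}, Math. Z. 292 (2019), 879--893.

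\bibitem[H1]{H1} X. Huang, \emph{A preservation principle of extremal mappings near a strongly pseudoconvex point and its applications}, Illinois J. Math. 38 (1994), 283--302.

\bibitem[H2]{H2} X. Huang, \emph{A non-degeneracy property of extremal mappings and iterates of holomorphic self-mappings}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 21 (1994), 399--419.

\bibitem[H3]{H3} X. Huang, \emph{Revisiting a non-degeneracy property for extremal mappings}, Acta Math. Sci. 41 (2021), 1829--1838.

\bibitem[JP]{JP} M. Jarnicki, P. Pflug, \emph{Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, Berlin, 2013.

\bibitem[KN]{KN} \L. Kosi\'nski, N. Nikolov, \emph{Lower estimates of the Kobayashi distance and limits of complex geodesics}, arXiv:2208.13239.

\bibitem[KNO]{KNO} \L. Kosi\'nski, N. Nikolov, A. Y. \"Okten, \emph{Precise estimates of invariant distances on strongly pseudoconvex domains}, Adv. Math. 478 (2025), 110388.

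\bibitem[L1]{L1} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem[L2]{L2} L. Lempert, \emph{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. 8 (1982), 257--261.

\bibitem[NT]{NT} N. Nikolov, P. J. Thomas, \emph{Optimal bounds for the Kobayashi distance near $\mathcal C^2$-smooth boundary points}, arXiv:2506.06507.

\bibitem[P]{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem[RW]{RW} J. Ross, D. Witt Nystr\"om, \emph{The Hele-Shaw flow and moduli of holomorphic discs}, Compos. Math. 151 (2015), 2301--2328.

\bibitem[S]{S} N. Sibony, \emph{A class of hyperbolic manifolds}, in: Recent developments in several complex variables, Ann. of Math. Stud. 100, Princeton Univ. Press, 1981, 357--372.

\bibitem[W]{W} S. M. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

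\end{thebibliography}

\end{document}
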